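\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal O}
\newcommand{\cali}{\mathcal I}
\newcommand{\call}{\mathcal L}
\newcommand{\calm}{\mathcal M}
\newcommand{\caln}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\edim}{edim}

\begin{document}

\title{Double points suffice for strong desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

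\begin{abstract}
Let $k$ be an algebraically closed field of any characteristic. Suppose that
hypersurfaces over $k$ with at most double points can be made smooth by blowing
up smooth centers of singular points, in normal crossings with a given boundary.
We prove that every generically reduced subscheme of a smooth quasi-projective
$k$-variety then has a strong desingularization in the sense of Bravo and
Villamayor: the centers are smooth and lie over the singular locus, and the total
transform of the ideal is a monomial times the ideal of the smooth strict
transform. The resolution of double points is not assumed to be canonical.

Without any condition of normal crossings, we show that desingularization by
smooth centers over the singular locus follows from each of two other special
cases: lowering multiplicity three to two, and lowering the multiplicity of
isolated hypersurface singularities. These results are reductions. We do not
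prove the special cases in positive characteristic.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\vspace{0.3cm}

In characteristic zero, Hironaka's theorem \cite{Hir64} has several constructive
proofs (cf. \cite{Vil89}, \cite{BM97}, \cite{Wlo05}). Encinas and Villamayor
\cite{EV03} obtained embedded desingularization from an algorithm of
principalization. Bravo and Villamayor \cite{BV} then proved a stronger theorem,
in which the total transform of the ideal of the variety is an exceptional
monomial times the ideal of the strict transform.

These arguments need more than the existence of principalizations. They resolve
basic objects $(J,b)$ for arbitrarily large $b$. They also need the resolution to
be canonical, so that local constructions patch and regular points are left alone
(cf. \cite[Chapter 3]{Kol07}). In characteristic $p$ both requirements are serious.
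Maximal contact can fail when $p$ divides $b$, and the usual invariants can then
increase; see \cite{BV10} and \cite{HP19}.

Varieties of dimension three can be resolved in all characteristics \cite{CP19}.
Recently Perry and Schreieder \cite{PS26} have sketched a proof of resolution when
$p$ is large compared with the dimension. They also report an anonymous
formalized proof in every positive characteristic, whose precise statement we
have not seen; for other announcements see \cite{Hu26} and \cite{Tia26}. None of
this work is used here. It does make it natural to ask how little has to be proved
in order to obtain the strong theorem, by blowing up smooth centers. Our answer
is the following.

\

\noindent{\bf Theorem.} {\em Let $k$ be an algebraically closed field. Assume
that every reduced hypersurface with at most double points, in a smooth
quasi-projective $k$-variety with a boundary, becomes smooth after finitely many
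permissible monoidal transformations with centers in the successive singular loci.

Let $X$ be a nowhere dense, generically reduced closed subscheme of a smooth
quasi-projective $k$-variety $W$. Then there is a composition $W'\to W$ of monoidal
transformations, with smooth centers lying over $\Sing(X)$, such that the strict
transform $X'$ is smooth and transversal to the exceptional divisor, the latter has
simple normal crossings, and
$$\cali(X)\calo_{W'}=\call\cdot\cali(X')$$
for an invertible ideal $\call$ supported on the exceptional divisor.}

\

The hypothesis is a bare existence statement about a single multiplicity in
codimension one. Thus the strong theorem does not require a canonical algorithm.
Nor, if $p>2$, does it require a way of lowering multiplicities divisible by $p$
with equimultiple centers. Theorem \ref{second} gives two variants in which there
is no boundary at all.

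We stress what is not proved. Our aim was the theorem of \cite{BV} in positive
characteristic, and we fall short of it: we do not establish the hypothesis when
$p>0$. The hypothesis is needed in all dimensions, since our constructions add
variables. In characteristic zero it is a case of Hironaka's results, so the
argument also derives the theorem of \cite{BV}, for quasi-projective $W$ over an
algebraically closed field, without using any algorithm.

\

{\em Idea of the proof.} Following \cite{BV}, we place the variety locally inside
smooth subschemes of larger and larger codimension. Assume that codimension $a$
has been reached. Locally there is one more equation $f$ of $X$ which we would like
to turn into a coordinate. Different open sets give different equations, and we
have no canonical procedure to patch the local solutions.

We therefore treat the equations one after another. Each is extended arbitrarily
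to all of $W$, and we solve a global problem of the form
$(\langle f\rangle+\fa^2,2)$. The ideal $\fa$ contains $\cali(X)$, which prevents a
later round from undoing an earlier one. It also contains a multiple of a Jacobian
ideal, which keeps the centers over the singular locus. With weight two, the
derivatives of $f$ are divided at exactly the same rate as $\fa$. Hence a round
cannot end before $f$ has become a coordinate on the open set assigned to it. Such
problems are converted into double points by adding a quadratic form and using each
generator of $\fa$ twice in the boundary. The factorization of the total transform
is obtained last, by elementary transformations of the conormal bundle.

Several ingredients are classical. Passing between ideals and hypersurfaces by
adding variables belongs to the theory of idealistic exponents \cite{Hir77}, and
passing from projective to local problems by cones is folklore. Lemma
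\ref{fields} is the first order case of Giraud's lemma \cite{Gir75}. Lemma
\ref{factor} combines N\'eron's blow-ups with the diagonalization of a matrix by
principalizing its minors, as in \cite{HL11}. For a recent passage from a
desingularization algorithm to principalization see \cite{CPS26}. The main new
step, as far as we know, is Lemma \ref{key}, which replaces the patching of
canonical centers.

\

Section \ref{statements} contains the precise statements, and Section
\ref{weights} an example which explains the use of weight two. Section
\ref{objects} introduces the basic objects that we need. In Section \ref{proofs}
the theorems are deduced from Proposition \ref{encode} and Lemma \ref{key}. The
proposition is proved in Sections \ref{double} and \ref{others}, and the lemma in
Section \ref{last}.

\section{Statement of the results}
\label{statements}

Throughout, $k$ is algebraically closed, schemes are quasi-projective over $k$,
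and points are closed points. Smooth ambient schemes are taken to be connected.
A {\em monoidal transformation} is the blow-up of a smooth, nowhere dense closed
subscheme. We write $\edim_\xi X$ for the embedding dimension of $X$ at $\xi$.

\begin{definition}
\label{pairs}
A {\em pair} $(W,E)$ consists of a smooth scheme $W$ and a reduced divisor $E$ with
simple normal crossings. A smooth subscheme $C$ has {\em normal crossings} with $E$
if, at each $\xi\in C$, there is a regular system of parameters such that $C$ and
every component of $E$ through $\xi$ are defined by some of the parameters. If
moreover no component of $C$ lies in $E$, then $C$ is {\em transversal} to $E$.

A {\em transformation of pairs} $(W,E)\leftarrow(W',E')$ is a monoidal
transformation $\pi$ whose center $C$ has normal crossings with $E$, together with
the reduced divisor $E'=\pi^{-1}(E\cup C)$.
\end{definition}

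\begin{remark}
\label{nc}
(a) A smooth subscheme $C$ has normal crossings with $E$ at $\xi$ if and only if the
equations of the components of $E$ which pass through $\xi$, and do not contain $C$
near $\xi$, restrict to part of a regular system of parameters of $\calo_{C,\xi}$.
Indeed, the equations of the other components through $\xi$ can be completed to a
minimal system of generators of $\cali(C)_\xi$.

(b) Let $Z$ be smooth and transversal to $E$. Let $C\subset Z$ be smooth, nowhere
dense in $Z$, and in normal crossings with $E$. The argument in (a) gives
parameters adapted to $C$, $Z$ and $E$ at once. After blowing up $C$, the strict
transform $Z'$ is therefore smooth and transversal to $E'$, and
$\cali(Z)\calo_{W'}=\cali(C)\calo_{W'}\cdot\cali(Z')$.
\end{remark}

Our main hypothesis on $k$ is the following.

\begin{enumerate}
\item[{\bf (D)}] Let $(V,F)$ be a pair and $Y\subset V$ a reduced hypersurface of
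multiplicity at most two at every point. Then there is a finite sequence of
transformations of pairs, each with center in the singular locus of the current
strict transform of $Y$, such that the last strict transform is smooth.
\end{enumerate}

\begin{theorem}[Main Theorem]
\label{main}
Assume {\bf (D)}. Let $W$ be smooth, and let $X\subset W$ be a nowhere dense closed
subscheme whose regular points are dense in $X$. Then there is a finite sequence of
transformations of pairs
$$(W,\emptyset)\longleftarrow\cdots\longleftarrow(W',E'),$$
with composition $\Pi:W'\to W$, such that:
\begin{enumerate}
\item[(i)] all centers lie over $\Sing(X)$, and $E'=\Pi^{-1}(\Sing(X))$ as sets;
\item[(ii)] the strict transform $X'$ is smooth and transversal to $E'$;
\item[(iii)] $\cali(X)\calo_{W'}=\call\cdot\cali(X')$, where $\call$ is a product of
powers of the ideals of the components of $E'$.
\end{enumerate}
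\end{theorem}

The next two hypotheses involve no boundary and no condition of normal crossings,
not even with exceptional divisors.

\begin{enumerate}
\item[{\bf (T)}] Let $Y$ be a reduced equidimensional closed subscheme of a smooth
scheme, of multiplicity at most three at every point. Then there is a finite
sequence of monoidal transformations, each with center in the set of triple points
of the current strict transform, after which no triple point is left.
\item[{\bf (I)}] Let $Y\subset\mathbb A^N$ be a hypersurface whose only singular
point is the origin, and let $\mu$ be its multiplicity there. Then there is a finite
sequence of monoidal transformations, each with center in the set of points of
multiplicity $\mu$ of the current strict transform, after which all multiplicities
are less than $\mu$.
\end{enumerate}

\begin{theorem}
\label{second}
Assume {\bf (T)} or {\bf (I)}. Let $X\subset W$ be as in Theorem \ref{main}. Then
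there is a finite sequence of monoidal transformations of $W$, with centers over
$\Sing(X)$, such that the strict transform of $X$ is smooth. In particular every
quasi-projective variety has a projective resolution which is an isomorphism over
its regular locus.
\end{theorem}

\section{Weight one versus weight two}
\label{weights}

A principalization of $\cali(X)$ which is merely known to exist may blow up regular
points of $X$. One can try to prevent this by adding to $\cali(X)$ a high power of
the ideal of $\Sing(X)$. The following local computation shows why that is not
enough.

Take coordinates $x,y,z$. Suppose that at some stage $x=0$ is exceptional and the
total transform of $\cali(X)$ is $\langle xy\rangle$. The strict transform $y=0$ is
already smooth. Consider $J=\langle xy,x^N\rangle$, and divide by one power of the
exceptional equation after each transformation. Blowing up $x=y=0$ gives
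$\langle xy_1,x^{N-1}\rangle$ in the chart $y=xy_1$. After $N-1$ such steps the ideal
is $\langle x\rangle$ and the strict transform is $y_{N-1}=0$.

The smooth curve $x=y_{N-1}+z^2=0$ is now an allowed center. In the chart
$y_{N-1}+z^2=xw$ the ideal becomes trivial, so nothing more is blown up there. But
the strict transform is the cone $xw=z^2$. This happens for every $N$.

We shall instead divide an equation $f$ of $X$ by the {\em square} of the
exceptional equation, and the truncating ideal by its first power. Along $X$, the
derivatives of $f$ are then divided by the first power as well (Lemma
\ref{fields}). If the truncating ideal is a multiple of a derivative of $f$, it can
become trivial only at points where the transform of $f$ has a non-zero derivative.

\section{Special basic objects}
\label{objects}

For a finite sequence of monoidal transformations $\pi:W'\to W$, let $\calm$ be the
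product of the total transforms in $\calo_{W'}$ of the ideals of all the centers.
We call it the {\em exceptional ideal} of the sequence. It is invertible, and it is
multiplicative under concatenation of sequences. For a sequence of transformations
of pairs it is a monomial in the components of $E'$.

\begin{definition}
A {\em basic object} $(J,b)$ on $W$ consists of a non-zero ideal $J\subset\calo_W$
and an integer $b\geq1$, its {\em weight}. Set
$$\Sing(J,b)=\{\xi\in W:\ \ord_\xi J\geq b\}.$$
A sequence of monoidal transformations is {\em permissible} for $(J,b)$ if each
center lies in $\Sing(J',b)$, where $J'=J\calm^{-b}$ is the {\em transform} of $J$ by
the preceding part of the sequence. It is a {\em resolution} if
$\Sing(J',b)=\emptyset$ at the end. A resolution {\em on a pair} is also required to
be a sequence of transformations of pairs.
\end{definition}

All centers of a permissible sequence lie over $\Sing(J,b)$. A resolution of
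$(J,1)$ ends with $J\calo_{W'}=\calm$.

\begin{definition}
Let $f$ be a section of a line bundle on $W$, possibly zero, and let $\fa$ be a
non-zero ideal. The basic object $(\langle f\rangle+\fa^2,2)$ is called {\em special}
and is denoted by $[f,\fa]$. We have
$$\Sing[f,\fa]=\{\xi\in V(\fa):\ \ord_\xi f\geq2\}.$$
Its transform by a permissible sequence is the special object
$[f/m^2,\fa\calm^{-1}]$, where $m$ is a local generator of $\calm$.
\end{definition}

A resolution of $[0,\fa]$ is the same as a resolution of $(\fa,1)$.

\begin{proposition}
\label{encode}
\begin{enumerate}
\item[(a)] If {\bf (D)} holds, every special basic object has a resolution on any
given pair.
\item[(b)] If {\bf (T)} or {\bf (I)} holds, every special basic object has a
resolution.
\end{enumerate}
\end{proposition}

The proof occupies Sections \ref{double} and \ref{others}. We end this section with
the behavior of derivations, which we extend to the function field.

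\begin{lemma}
\label{fields}
Let $\pi:W'\to W$ be a sequence of monoidal transformations, let $\eta\in W'$, and
let $m$ generate $\calm_\eta$. Let $\delta$ be a $k$-derivation of
$\calo_{W,\pi(\eta)}$. Then $m\delta$ is a derivation of $\calo_{W',\eta}$, and
$\delta(m)\in\calo_{W',\eta}$.

Consequently, if $g\in\calo_{W,\pi(\eta)}$ and $g/m^b$ is regular at $\eta$, then
$\delta(g)/m^{b-1}$ is regular at $\eta$ and
\begin{equation}
\label{leibniz}
(m\delta)\Big(\frac g{m^b}\Big)\equiv\frac{\delta(g)}{m^{b-1}}
\quad\text{modulo }\ \frac g{m^b}.
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions, taken together, do not depend on the choice of $m$. For
one transformation with center $y_1=\cdots=y_c=0$ we may take $m=y_1$. Then
$\delta(y_1)$ is regular, and so is
$y_1\delta(y_i/y_1)=\delta(y_i)-(y_i/y_1)\delta(y_1)$. For a longer sequence write
$m=m_1m_2$, where $m_2$ comes from the last step. Apply the case of one
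transformation to the derivation $m_1\delta$, and note that
$\delta(m)=m_2\delta(m_1)+(m_1\delta)(m_2)$. Finally,
$$(m\delta)(g/m^b)=\delta(g)/m^{b-1}-b\,\delta(m)\,g/m^b.\qedhere$$
\end{proof}

\begin{corollary}
\label{noharm}
Let $X\subset W$ be an integral closed subscheme. Let $\pi:W'\to W$ be a sequence of
monoidal transformations such that the image of no center contains $X$, and assume
that $\cali(X)\calo_{W'}\subset\calm$. Then $\cali(X)\calm^{-1}\subset\cali(X')$, where
$X'$ is the strict transform.

Let $\eta\in X'$, and let $x_1,\ldots,x_n$ be \'etale coordinates near $\pi(\eta)$,
with $x_1,\ldots,x_a\in\cali(X)$ and with dual derivations
$\partial_1,\ldots,\partial_n$. Then
\begin{equation}
\label{dual}
\Big((m\partial_l)(x_j/m)(\eta)\Big)_{1\leq j,l\leq a}\ \text{ is the identity matrix.}
\end{equation}
In particular $\edim_\eta X'\leq\edim_{\pi(\eta)}X$.
\end{corollary}

\begin{proof}
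The ideal $\cali(X)\calm^{-1}$ vanishes on a dense open subset of the integral scheme
$X'$, hence on $X'$. Now (\ref{dual}) is (\ref{leibniz}) with $b=1$. It shows that
the elements $x_j/m\in\cali(X')$, for $j\leq a$, have independent differentials at
$\eta$. For the last assertion take $a=n-\edim_{\pi(\eta)}X$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}
\label{proofs}

The first lemma plays the part of the induction on relative codimension in
\cite{BV}. Its proof is given in Section \ref{last}.

\begin{lemma}
\label{key}
Assume that all special basic objects have resolutions. Let $W$ be smooth of
dimension $n$, let $X\subset W$ be an integral closed subscheme of codimension $e$,
and let $0\leq a<e$. Suppose that $\edim_\xi X\leq n-a$ for all $\xi\in X$. Then there
is a sequence of monoidal transformations, with centers over $\Sing(X)$, such that
$\edim_\eta X'\leq n-a-1$ at all points $\eta$ of the strict transform.

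If $(W,E)$ is a pair and special basic objects have resolutions on pairs, the
sequence can be chosen to consist of transformations of pairs.
\end{lemma}

The second lemma removes the embedded components of the total transform along a
smooth strict transform.

\begin{lemma}
\label{factor}
Assume that basic objects of weight one have resolutions on pairs. Let $(W,E)$ be a
pair, and let $X\subset W$ be smooth, connected, of codimension $e\geq1$, and
transversal to $E$. Let $J\subset\cali(X)$ be an ideal such that
$J_\xi=\cali(X)_\xi$ for all $\xi\in X\setminus E$.

Then there is a sequence of transformations of pairs, with centers over $X\cap E$,
such that $X'$ is smooth and transversal to $E'$, and such that at each point of $X'$
the ideal $J\calo_{W'}$ is the product of $\cali(X')$ and a monomial in the
components of $E'$.
\end{lemma}

\begin{proof}
After each step we keep the names $W,E,X,J$ for the new pair, the strict transform
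of $X$ and the total transform of $J$.

\smallskip
{\bf Step A. Diagonalization.} Consider the map $J\to\cali(X)/\cali(X)^2$, whose
target is locally free of rank $e$ on $X$. Local generators of $J$ give a matrix
with $e$ rows. Let $\mathfrak f_j\subset\calo_X$ be its ideal of $j\times j$ minors,
for $1\leq j\leq e$. These ideals are globally defined, and they are trivial outside
$E$. Let $\fa\subset\calo_W$ be the inverse image of
$\mathfrak f_1\cdots\mathfrak f_e$, and resolve $(\fa,1)$.

Since $\cali(X)\subset\fa$, Remark \ref{nc}(b) shows inductively that the centers lie
in the strict transforms of $X$, that these stay smooth and transversal to the
boundary, and that $\cali(X)\calm^{-1}=\cali(X')$. The new matrix is therefore the
pull-back of the old one multiplied by a generator of $\calm$. The product of the
$\mathfrak f_j\calo_{X'}$ is the monomial ideal $\calm\calo_{X'}$, so each factor is
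locally generated by a monomial.

A matrix over a local domain whose ideals of minors are principal can be
diagonalized: some entry divides all the others, and one argues by induction. Hence,
near each point of the new $X$, there are generators $y_1,\ldots,y_e$ of $\cali(X)$
and monomials $\mu_1,\ldots,\mu_e$ in the equations of the components of $E$ such
that
\begin{equation}
\label{diag}
J+\cali(X)^2=\langle\mu_1y_1,\ldots,\mu_ey_e\rangle+\cali(X)^2.
\end{equation}

\smallskip
{\bf Step B. Making the monomials equal.} Let $D$ be an irreducible component of
$X\cap E$, and let $t$ be a local equation of the component of $E$ which contains it.
The integers $\ord_D\mu_j$ are the elementary divisors of our matrix at the generic
point of $D$. Let $\alpha$ be the least of them, and let $c(D)$ be the difference
between the largest and the least. Suppose that $c(D)>0$.

Put $\Gamma=\{j:\ord_D\mu_j=\alpha\}$. The classes of the $y_j$ with $j\in\Gamma$ span
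a local subbundle of $(\cali(X)/\cali(X)^2)|_D$. Its generic fiber is obtained by
dividing the image of $J$ by $t^\alpha$ and restricting to $D$. Since a subbundle is
determined by its generic fiber, these local subbundles patch to a subbundle
$$\mathcal G\subset(\cali(X)/\cali(X)^2)|_D\subset\cali(D)/\cali(D)^2.$$
Blow up $D$, and then blow up the projective subbundle $C$ of the exceptional
divisor defined by the vanishing of $\mathcal G$.

Both are transformations of pairs. Indeed, locally $D$ is an intersection of
components of the normal crossings divisor $E+\sum_j\{y_j=0\}$, and $C$ is an
intersection of components of the total transform of that divisor. The strict
transform of $X$ is isomorphic to $X$. Along it, $t$ is an equation of the last
exceptional divisor, and the ideal of the strict transform is generated by
$$y_j/t^2\quad(j\in\Gamma),\qquad y_j/t\quad(j\notin\Gamma).$$
So transversality and the form (\ref{diag}) are preserved, with $\mu_j$ replaced by
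$t^2\mu_j$ for $j\in\Gamma$ and by $t\mu_j$ otherwise. Thus $c(D)$ drops by one, while
nothing changes for the other components of $X\cap E$. After finitely many such
steps, (\ref{diag}) holds at every point with $\mu_1=\cdots=\mu_e=\mu$.

\smallskip
{\bf Step C. Removing the quadratic terms.} For each component $D$ of $X\cap E$,
blow up $D$ as many times as the value of $\ord_D\mu$ at the end of Step B. Each time,
$D$ is identified with its copy in the current strict transform of $X$. Along the
final strict transform $X'$ we have $y_j=\mu y_j'$, where the $y_j'$ generate
$\cali(X')$. By (\ref{diag}), $J\calo_{W'}$ is contained in $\mu^2\cali(X')$, and it
contains elements $\mu^2(y_j'+q_j)$ with $q_j\in\cali(X')^2$. By Nakayama's lemma,
$J\calo_{W'}=\mu^2\cali(X')$ at the points of $X'$.
\end{proof}

\begin{parrafo}
\label{proofmain}
{\bf Proof of Theorem \ref{main}.} By Proposition \ref{encode}(a), all special basic
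objects, and so all basic objects of weight one, have resolutions on pairs. Put
$S=\Sing(X)$, and let $X^1,\ldots,X^s$ be the irreducible components of $X$, with
their reduced structures. Outside $S$ they are smooth and disjoint, and their union
is $X$ as a scheme. All centers below lie over $S$, so the strict transform of $X$ is
always the union of those of the $X^i$.

(1) Resolve $(\cali(S),1)$. From now on the boundary is the inverse image of $S$.

(2) For each $i\neq j$, resolve $(\cali(X^i)+\cali(X^j),1)$, formed with the current
strict transforms. The transform of this ideal vanishes on the intersection of the
two strict transforms, so they become disjoint. In (3)--(5) every center lies over
one of these disjoint components, and we can treat them one at a time.

(3) Let $e$ be the codimension of $X^i$. Apply Lemma \ref{key} for
$a=0,1,\ldots,e-1$. The strict transform of $X^i$ becomes smooth. Call it $Z$, and
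call the current boundary $E$.

(4) Resolve $(\cali(Z)+\cali(E),1)$. At each stage let $G$ be the support of the
exceptional ideal $\calm$ of this sequence; initially $G=\emptyset$. Remark
\ref{nc}(b), applied to the divisor $G$, shows inductively that
$\cali(Z)\calm^{-1}=\cali(Z')$, that the next center lies in $Z'$, and that $Z'$ is
smooth and transversal to $G$. At the end $\cali(Z)+\cali(E)$ generates $\calm$, so
$\cali(E)$ generates $\calm$ at the points of $Z'$. Hence the whole boundary coincides
with $G$ near $Z'$, and $Z'$ is transversal to it.

(5) Apply Lemma \ref{factor} to this component and to the total transform of
$\cali(X)$. Its hypothesis holds by (1).

(6) Let $J$ be the total transform of $\cali(X)$ after all components have been
treated. Put $\call_0=\prod_H\cali(H)^{\ord_HJ}$, where $H$ runs over the components
of the boundary. By (5), $\call_0^{-1}J$ agrees with $\cali(X')$ in a neighborhood of
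$X'$. Therefore
$$J=\call_0\cdot\cali(X')\cdot Q,$$
where $V(Q)$ is disjoint from $X'$ and lies over $S$. Resolve $(Q,1)$. This changes
nothing near $X'$ and turns $Q$ into a monomial. Now (i), (ii) and (iii) hold. \qed
\end{parrafo}

\begin{parrafo}
{\bf Proof of Theorem \ref{second}.} Use Proposition \ref{encode}(b), and carry out
steps (2) and (3) of \ref{proofmain} without boundaries. For the last assertion,
embed the variety as a nowhere dense closed subscheme of an open subset of a
projective space. \qed
\end{parrafo}

\begin{remark}
Weight two is used only in step (3). So, in any characteristic, the resolution of
basic objects of weight one on pairs allows one to continue any classical embedded
desingularization to a strong one.
\end{remark}

\section{Double points}
\label{double}

\begin{parrafo}
\label{bundles}
Let $V$ be the total space of a vector bundle $\mathcal V$ on $W$, and identify $W$
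with the zero section. Let $\pi:W'\to W$ be the monoidal transformation with center
$C$, with exceptional ideal $\calm=\langle m\rangle$. In the blow-up of $V$ along $C$,
consider the open set where the exceptional ideal is generated by the ideal of $C$ in
$W$. The usual charts show that this open set is the total space $V'$ of
$\pi^*\mathcal V\otimes\calm$ on $W'$. Its fiber coordinates are those of $V$ divided
by $m$.
\end{parrafo}

\begin{parrafo}
\label{proofa}
{\bf Proof of Proposition \ref{encode}(a).} Let $[f,\fa]$ be a special basic object
on $(W,E)$, where $f$ is a section of $L$. Choose a line bundle $A$ and sections
$g_1,\ldots,g_r$ which generate $\fa\otimes A$. List each of them twice, by setting
$g_{r+j}=g_j$. Let $q:V\to W$ be the total space of
$$A^{\oplus2r}\oplus(L\otimes A^{-1})^{\oplus2r},$$
with tautological sections $u_1,\ldots,u_{2r},v_1,\ldots,v_{2r}$. Define
$$Y=\Big\{f+\sum_{j=1}^{2r}u_jv_j=0\Big\},\qquad H_j=\{u_j=g_j\},\qquad
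F=q^{-1}(E)+\sum_{j=1}^{2r}H_j.$$
The $u_j-g_j$ are part of a system of fiber coordinates, so $(V,F)$ is a pair. The
hypersurface $Y$ has multiplicity at most two. Its singular points are the points of
the zero section where $\ord f\geq2$; in particular $Y$ is reduced. It is also flat
over $W$. Put
$$T=\Sing[f,\fa]=\Sing(Y)\cap H_1\cap\cdots\cap H_{2r}.$$

By {\bf (D)}, it is enough to prove the following claim for all such data.

\smallskip
{\em If $Y$ can be made smooth over some open neighborhood of $T$ in $V$ by a sequence
as in {\bf (D)} with at most $\ell$ irreducible centers, then $[f,\fa]$ has a
resolution on $(W,E)$.}
\smallskip

Any sequence can be written with irreducible centers, and an irreducible center stays
irreducible or becomes empty on restriction to an open set. We use induction on
$\ell$. If the sequence is empty, then $T=\emptyset$. Otherwise let $C$ be the first
center. If $C\cap T=\emptyset$, remove $C$ from the neighborhood and apply the
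induction hypothesis.

Suppose that $\xi\in C\cap T$. Since $C\subset\Sing(Y)$, all the $u_j$ vanish on $C$.
Thus, for $j\leq r$, the equations of the two distinct components $H_j$ and $H_{r+j}$
through $\xi$ restrict to the same function $-g_j$ on $C$. By Remark \ref{nc}(a), this
is possible only if $g_j$ vanishes identically on $C$. Hence $C\subset T$. In
particular $C$ is closed and nowhere dense in $W$. By Remark \ref{nc}(a) again, $C$
has normal crossings with $E$.

So $C$ defines a transformation of pairs $(W,E)\leftarrow(W',E')$ which is
permissible for $[f,\fa]$. On the open set $V'$ of \ref{bundles}, the strict
transforms of $Y$ and $H_j$ have equations
$$f/m^2+\sum_j(u_j/m)(v_j/m)=0,\qquad u_j/m=g_j/m,$$
and the rest of the boundary is the inverse image of $E'$. This is the result of our
construction for the transform $[f/m^2,\fa\calm^{-1}]$ and the generators $g_j/m$.
The new set $T'$ lies over $T$. The remaining transformations therefore restrict to a
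sequence as in {\bf (D)} over a neighborhood of $T'$ in $V'$, with at most $\ell-1$
irreducible centers. The claim follows by induction. \qed
\end{parrafo}

\section{Triple points and isolated singularities}
\label{others}

In this section we prove Proposition \ref{encode}(b). There are no boundaries.

\begin{parrafo}
{\bf The case of hypothesis (T).} Take $L$, $A$ and $g_1,\ldots,g_r$ as in
\ref{proofa}. Let $V$ be the total space of
$\calo_W\oplus L\oplus A^{\oplus r}\oplus\calo_W$, with tautological sections
$z_1,z_2,u_1,\ldots,u_r,v$. Let $Y$ be the union of
$$Y_1=\{u_1=\cdots=u_r=v=0,\ z_1z_2=f\}$$
and
$$Y_2=\{z_1=z_2=0,\ u_1=g_1,\ \ldots,\ u_r=g_r\}.$$
Both are reduced and flat of relative dimension one over $W$, and they have no common
component. The multiplicity of $Y$ at a point is thus the sum of their
multiplicities. As $Y_1$ has at most double points and $Y_2$ is smooth, the triple
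points of $Y$ are exactly the points of $\Sing[f,\fa]$ in the zero section.

Blow up a smooth center of triple points and pass to the open set $V'$ of
\ref{bundles}. There the strict transform of $Y$ is the scheme attached in the same
way to the transform of $[f,\fa]$. So a sequence given by {\bf (T)}, restricted
successively to these open sets, defines a resolution of $[f,\fa]$. \qed
\end{parrafo}

For hypothesis {\bf (I)} we need two lemmas.

\begin{lemma}
\label{artin}
Assume {\bf (I)}. Let $\fn$ be the ideal of the origin in $W=\mathbb A^n$, and let $J$
be an ideal with $\fn^{2b}\subset J\subset\fn^b$. Then $(J,b)$ has a resolution.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_r$ generate $J$. On $V=W\times\mathbb A^r$, with fiber coordinates
$z_j$, consider
$$P=\prod_{j=1}^r z_j(z_j^b+g_j),\qquad\mu=r(b+1).$$
Let $\fm$ be the ideal of the origin of $V$. The monomials of degrees $3\mu$ and
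$3\mu+1$ span the space of $1$-jets at every other point. By a count of dimensions, a
general linear combination $Q$ of them makes $Y=\{P+Q=0\}$ smooth outside the origin.
At the origin $Y$ has multiplicity $\mu$.

Let $W'\to W$ be permissible for $(J,b)$, with exceptional ideal
$\calm=\langle m\rangle$ and transform $J'$. Let $V'$ be the total space of
$\calm^{\oplus r}$, with fiber coordinates $z_j'=z_j/m$. We claim that the points of
$V'$ where $(P+Q)/m^\mu$ has order at least $\mu$ are exactly the points of
$\Sing(J',b)$ in the zero section.

Both sets lie over the origin of $V$. From $\fn^{2b}\calo_{W'}\subset\calm^b$ and the
normality of $W'$ we get $\fn^2\calo_{W'}\subset\calm$, and so
$\fm^2\calo_{V'}\subset\calm\calo_{V'}$. Hence $Q/m^\mu\in\fm^\mu\calo_{V'}$, and this
function has order at least $\mu$ at every point over the origin. On the other hand,
$$P/m^\mu=\prod_j z_j'\big((z_j')^b+g_j/m^b\big).$$
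Here each $z_j'$ has order at most $1$, and each of the other factors has order at most
$b$. The product has order $\mu$ exactly where all $z_j'$ vanish and all $g_j/m^b$ have
order at least $b$. This proves the claim.

Now apply {\bf (I)} to $Y$, and restrict successively to the open sets of
\ref{bundles}. By induction, the strict transform of $Y$ in $V'$ is defined by
$(P+Q)/m^\mu$, and by the claim the next center meets $V'$ in a smooth closed
subscheme of $\Sing(J',b)$. At the end this set is empty.
\end{proof}

For an ideal $J$ on a smooth scheme, let $\Delta(J)$ be the ideal generated by $J$ and
the first derivatives of its sections. Its zero set is $\Sing(J,2)$.

\begin{lemma}
\label{restrict}
Let $Z\subset V$ be a closed embedding of smooth connected schemes. Let
$K\subset\calo_V$ be an ideal such that
$$\cali(Z)^2\subset K,\qquad J:=K\calo_Z\neq0,\qquad\Delta(K)\calo_Z\subset\Delta(J).$$
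Then a resolution of $(K,2)$ induces a resolution of $(J,2)$.
\end{lemma}

\begin{proof}
Consider a sequence with centers in the strict transforms of $Z$ which is permissible
for both objects, and let $K'$ and $J'$ be the transforms. By induction on its length,
it suffices to prove that $\Sing(K',2)=\Sing(J',2)$. We have $\cali(Z')^2\subset K'$
and $K'\calo_{Z'}=J'$, which gives the inclusion $\subset$.

Conversely, let $\eta\in\Sing(J',2)$, and let $g$ be a local section of $K$. The
function $g/m^2$ vanishes at $\eta$, and its differential vanishes on the tangent space
of $Z'$. Take coordinates in which $Z=\{x_1=\cdots=x_a=0\}$. By (\ref{dual}), the
vectors $m\partial_1,\ldots,m\partial_a$ span a complement of that tangent space. By
(\ref{leibniz}), the value of $(m\partial_j)(g/m^2)$ at $\eta$ is that of
$\partial_j(g)/m$. The restriction of this function to $Z'$ lies in
$\Delta(J)\calm^{-1}$. Formula (\ref{leibniz}), applied on $Z$, gives
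$\Delta(J)\calm^{-1}\subset\Delta(J')$, so the value is zero. Thus $g/m^2$ has order at
least two at $\eta$.
\end{proof}

\begin{parrafo}
{\bf The case of hypothesis (I).} We show that every basic object of weight two has a
resolution.

First let $K$ be a non-zero ideal on $\mathbb P^n$. Choose $b\geq2$ so that $K$ is
generated by forms $g_1,\ldots,g_r$ of degree $2b-2$. On $\mathbb A^{n+1}$, Lemma
\ref{artin} gives a resolution of
$$(\langle g_1,\ldots,g_r\rangle+\fn^{2b},\,b).$$
Its first center must be the origin. Let $H\cong\mathbb P^n$ be the exceptional
divisor. The blow-up is a line bundle over $H$, and the transform is
$$(\cali(H)^{b-2}K_1,\,b),\qquad K_1=K\calo+\cali(H)^2,$$
where $K\calo$ is the pull-back of $K$ by the projection.

This object has the same singular locus as $(K_1,2)$, and that locus lies in $H$. After
a permissible transformation the two objects become $(\cali(H')^{b-2}K_1',b)$ and
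$(K_1',2)$, with $H'$ smooth and $\cali(H')^2\subset K_1'$, so the same holds at every
stage. The rest of the sequence is therefore a resolution of $(K_1,2)$. By Lemma
\ref{restrict} it induces a resolution of $(K,2)$.

Now let $(J,2)$ be a basic object on an arbitrary smooth $W$. Embed $W$ as a closed
subscheme of an open set $V\subset\mathbb P^n$. Let $K\subset\calo_V$ consist of the
functions $g$ such that $g|_W\in J$ and $\delta(g)|_W\in\Delta(J)$ for every local
derivation $\delta$ of $\calo_V$. This is an ideal containing $\cali(W)^2$. In
coordinates with $W=\{x_1=\cdots=x_a=0\}$, if $g$ lifts a section of $J$, then
$$g-\sum_{j\leq a}x_j\partial_j(g)$$
is a lift which lies in $K$. So $K\calo_W=J$. Locally $K$ is generated by such lifts of
generators of $J$, by $\cali(W)^2$, and by the $x_jh$ with $j\leq a$ and
$h|_W\in\Delta(J)$; hence it is coherent.

Extend $K$ to an ideal on $\mathbb P^n$, resolve $(K,2)$ there, and restrict the
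resolution to $V$. Lemma \ref{restrict} gives a resolution of $(J,2)$. This completes
the proof of Proposition \ref{encode}. \qed
\end{parrafo}

\section{Proof of Lemma \ref{key}}
\label{last}

The sequence will be a concatenation of resolutions of special basic objects, so the
same proof gives both forms of the lemma.

\begin{parrafo}
{\bf Local equations.} Let $\fd\subset\calo_W$ be generated by $\cali(X)$ and by the
minors of size $a+1$ of the Jacobian matrix of local generators of $\cali(X)$. It is
the inverse image of a Fitting ideal of $\Omega_X$, and so is globally defined. Its
zero set is
$$B=\{\xi\in X:\ \edim_\xi X=n-a\}.$$
Since $a<e$, we have $B\subset\Sing(X)$. All our centers will lie over $B$.

By hypothesis, $X$ is covered by finitely many affine open sets $U\subset W$ with
\'etale coordinates $x_1,\ldots,x_n$ such that $x_1,\ldots,x_a\in\cali(X)$. Choose
finitely many generators $g$ of $\cali(X)$ on $U$, and replace each of them by
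$f=g-\sum_{j\leq a}x_j\partial_j(g)$. These functions $f$, together with
$x_1,\ldots,x_a$, generate $\cali(X)$, and
\begin{equation}
\label{normal}
\partial_j(f)\in\cali(X)\qquad(1\leq j\leq a).
\end{equation}
Modulo $\cali(X)$, the Jacobian matrix of these generators is block diagonal, and its
first block is the identity of size $a$. Thus $\fd$ is generated on $U$ by $\cali(X)$
and the functions $\partial_l(f)$ with $l>a$.

Enumerate all the triples $(U,f,\partial_l)$ obtained in this way as
$(U_i,f_i,\delta_i)$, for $i=1,\ldots,N$. We view the rational function $f_i$ as a
global section of the line bundle of its polar divisor. On $U_i$ this section is the
function $f_i$ itself. Nothing is required of it outside $U_i$.
\end{parrafo}

\begin{parrafo}
{\bf Construction of the sequence.} We define sequences $W_i\to W$, for
$i=0,\ldots,N$, each extending the one before. Let $X_i$ be the strict transform of
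$X$, and let $\calm_i$ be the exceptional ideal of $W_i\to W$. We shall have:
\begin{equation}
\label{invariant}
\text{all centers lie over $B$, and }\ \cali(X)\calo_{W_i}\subset\calm_i.
\end{equation}
By Corollary \ref{noharm}, this implies that $\cali(X)\calm_i^{-1}\subset\cali(X_i)$.

Let $W_0\to W$ be a resolution of $(\fd,1)$. Then $\fd\calo_{W_0}=\calm_0$, and
(\ref{invariant}) holds. Let $\Omega_i\subset W_0$ be the open set of points over $U_i$
at which $\delta_i(f_i)$ generates $\fd\calo_{W_0}$. At a point of $X_0$ no section of
$\cali(X)$ generates this invertible ideal, because $\cali(X)\calm_0^{-1}$ vanishes
there. Hence
\begin{equation}
\label{cover}
X_0\subset\Omega_1\cup\cdots\cup\Omega_N.
\end{equation}

Given $W_{i-1}$, let $W_i\to W_{i-1}$ be a resolution of the special basic object
$$[f_i,\fa_i],\qquad\fa_i=\cali(X_{i-1})+\fd\,\calm_{i-1},$$
where $f_i$ now denotes the pull-back of the section. Let $\caln_i$ be the exceptional
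ideal of this resolution, so that $\calm_i=\calm_{i-1}\caln_i$. The set $V(\fa_i)$ lies
over $B$, and therefore so do the new centers. Moreover
\begin{equation}
\label{protect}
\cali(X_{i-1})\calo_{W_i}\subset\fa_i\calo_{W_i}\subset\caln_i.
\end{equation}
Together with $\cali(X)\calm_{i-1}^{-1}\subset\cali(X_{i-1})$, this gives
(\ref{invariant}) for the index $i$.
\end{parrafo}

\begin{parrafo}
{\bf Claim.} {\em If $\eta\in X_i$ lies over $\Omega_i$, then
$\edim_\eta X_i\leq n-a-1$.}

\smallskip
Write $f=f_i$ and $\delta=\delta_i$, and use the coordinates of $U_i$. Let $m'$ generate
$\calm_{i-1}$ at the image of $\eta$, and let $s$ generate $\caln_i$ at $\eta$. Then
$m=m's$ generates $\calm_i$. The functions
$$x_1/m,\ \ldots,\ x_a/m,\qquad h=f/s^2$$
are regular at $\eta$. They vanish on a dense open subset of $X_i$ near $\eta$, and so
they belong to $\cali(X_i)_\eta$. We show that their differentials at $\eta$ are
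independent.

By Lemma \ref{fields}, each $m'\partial_l$ is regular at the image of $\eta$ in
$W_{i-1}$. Apply (\ref{leibniz}), with $b=2$, to this derivation and to the sequence
$W_i\to W_{i-1}$. We find that $m'\partial_l(f)/s$ is regular at $\eta$ and that
\begin{equation}
\label{derivative}
(m\partial_l)(h)\equiv\frac{m'\,\partial_l(f)}{s}\quad\text{modulo }h\qquad(1\leq l\leq n).
\end{equation}
For $l\leq a$ the right hand side vanishes on $X_i$, by (\ref{normal}). So $dh$ vanishes
at $\eta$ on the vectors $m\partial_1,\ldots,m\partial_a$. By (\ref{dual}), these vectors
are dual to the differentials of $x_1/m,\ldots,x_a/m$. It remains to show that
$dh\neq0$ at $\eta$.

The object $[f,\fa_i]$ has been resolved. Hence either $\ord_\eta h\leq1$, or
$\fa_i\caln_i^{-1}$ is the unit ideal at $\eta$. In the first case $dh\neq0$ at $\eta$,
since $h(\eta)=0$. In the second case, $\cali(X_{i-1})\caln_i^{-1}$ vanishes at $\eta$,
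so $\fd\,\calm_{i-1}\caln_i^{-1}$ is the unit ideal there. Since $\eta$ lies over
$\Omega_i$, this ideal is generated by $m'\delta(f)/s$, which is therefore a unit. By
(\ref{derivative}), $(m\delta)(h)$ is a unit, and again $dh\neq0$ at $\eta$. The claim
is proved.
\end{parrafo}

\begin{parrafo}
{\bf End of the proof.} Let $\eta\in X_N$. By (\ref{cover}), it lies over some
$\Omega_i$. By the claim, $X_i$ has embedding dimension at most $n-a-1$ at the image of
$\eta$. By (\ref{protect}) and Corollary \ref{noharm}, none of the later sequences
$W_j\to W_{j-1}$ increases the embedding dimension. Hence $\edim_\eta X_N\leq n-a-1$,
and $W_N\to W$ is the required sequence. \qed
\end{parrafo}

\end{document}
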